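\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\PR}{\mathsf{Pr}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
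\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{On Descent for 2-Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the effective descent morphisms for modules over locally presentable symmetric monoidal categories. Extension of scalars along $A\to B$ is pseudocomonadic if and only if it reflects equivalences, and this happens if and only if there are a cocontinuous $A$-linear functor $r:B\to A$ and an extremal epimorphism $r(\one)\to\one$. This is the $2$-dimensional form of the descent theorem of Joyal and Tierney, and we prove it in every finite dimension.

For arbitrary presentably symmetric monoidal $\infty$-categories, we show that every descent morphism is effective and we give a necessary and sufficient splitting condition. No flatness, dualizability or additivity is assumed. The last section has applications to toposes, commutative rings and group schemes.
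\end{abstract}

\section*{Introduction}

Let $f:A\to B$ be a morphism of commutative monoids in a suitable closed category. Extension of scalars factors through the category of descent data, that is, of coalgebras for the induced comonad:
\[\xymatrix{\Mod_A\ar[rr]^-{K}\ar[dr]_-{B\otimes_A-}&&\mathsf{Desc}(f)\ar[dl]\\&\Mod_B&}\]
One calls $f$ a \emph{descent morphism} if $K$ is fully faithful, and an \emph{effective descent morphism} if $K$ is an equivalence. Joyal and Tierney \cite[Chapter II]{JT} proved that, for commutative monoids in sup-lattices, $f$ is an effective descent morphism if and only if it is pure, if and only if it has an $A$-linear retraction. For commutative rings, effective descent is also equivalent to purity \cite{Olivier,Mes00}.

In this paper we solve the same problem for \emph{$2$-rings} \cite{CJF}. These are the locally presentable symmetric monoidal closed categories, such as Grothendieck toposes, categories of quasi-coherent sheaves and categories of representations. Their modules are locally presentable categories, so the triangle above becomes a biadjoint triangle. The theorem of Lucatelli Nunes \cite{LN16} provides a right biadjoint to $K$. Whether its unit and counit are equivalences depends, as in the pseudomonadicity theorem of \cite{CMV}, on the preservation of descent objects by a tensor product of categories. We show that a much weaker condition suffices. By Theorem \ref{purity}, the following are equivalent:
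\begin{itemize}
\item $B\otimes_A-$ is pseudocomonadic;
\item $B\otimes_A-$ reflects equivalences;
\item $f$ is \emph{pure}, meaning that $M\to B\otimes_AM$ is conservative for every module $M$;
\item there are a cocontinuous $A$-linear functor $r:B\to A$ and an extremal epimorphism $r(\one)\to\one$.
\end{itemize}
The same holds for $(n,1)$-categories, for every finite $n$, and for $\infty$-toposes. The case of posets is the theorem of Joyal and Tierney.

For stable $\infty$-categories, purity is no longer sufficient. Theorem \ref{main} gives a characterization that is valid for all presentably symmetric monoidal $\infty$-categories. Every descent morphism is effective, and $f$ is such a morphism exactly when $A$ is the colimit of the duals of the tensor powers of $B$. This also determines the effective descent morphisms of affine $2$-schemes (Corollary \ref{algebras}).

Sufficient conditions for descent of linear categories were given by Lurie \cite[Appendix D]{SAG}, Gaitsgory \cite{Gai} and Mathew \cite[Proposition 3.45]{Mat}. The closest earlier results concern the $!$-descent of Clausen and Scholze \cite{Sch}, its relation to descent for categorified sheaf theories, due to Stefanich \cite[Section 4]{Ste25}, and Aoki's criteria for suave and prim algebras \cite[Section 5]{Aoki}. In those settings the algebra comes with a dual or with linear adjoints, and our deduction of descent from a colimit of duals follows the same pattern.

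The main difficulty is the converse. An arbitrary $B$ need not have any nontrivial linear functor to $A$ (compare \cite{BCJ}), so we have to construct one from the descent hypothesis. Mesablishvili's extension of the classical argument \cite{Mes12} needs an injective dualizing object, and the natural candidate $A^{\op}$ is in general not presentable. We show that it nevertheless yields a pro-object of approximate solutions, and we extract an exact solution by a rank argument. The outcome is Theorem \ref{split}. Efimov's theorem that flat presentable stable categories are dualizable \cite{Efi} is an earlier result in a similar spirit.

Section \ref{modules} fixes the setting and states the results that we quote. Section \ref{lax} has two formal lemmas on limits. We prove the splitting theorem in Section \ref{splitting}, the general characterization in Section \ref{effective} and the purity theorem in Section \ref{pure}. Section \ref{applications} contains the applications.

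\section{Modules}\label{modules}

We use the language of \cite{HTT,HA} and a chain of universes, the first two of which define ``small'' and ``large''. From now on \emph{category} means $\infty$-category, and $1$-categories are called \emph{ordinary}. We write $\Spc$ for the category of small spaces and $\PR$ for that of presentable categories and cocontinuous functors.

A \emph{$2$-ring} is a commutative algebra $A$ in $\PR$. Its unit is $\one$ and its internal hom is $\hom$. The category $\Mod_A$ of $A$-modules in $\PR$ is complete, cocomplete and symmetric monoidal closed, and its limits are computed on underlying categories. We write $\otimes$ for its tensor product and $[M,N]$ for the module of cocontinuous $A$-linear functors, and we put $M^*=[M,A]$. The first result that we quote presents a module as a localization of a module of enriched presheaves.

\begin{prop}[{\cite[Section 1]{Ram}}]\label{presentation}
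For every module $Q$ there are a dualizable module $P$, an essentially surjective morphism $\ell:P\to Q$ and a small set $W$ of morphisms of $P$ such that a morphism of modules out of $P$ factors through $\ell$ if and only if it inverts $W$.
\end{prop}

We also need modules that are not presentable. Large categories with small colimits form a symmetric monoidal closed category \cite[4.8.1]{HA}. Let $\MOD_A$ be the category of $A$-modules in it. A large category is \emph{highly filtered} if each small diagram in it has a cocone. Highly filtered colimits of large spaces commute with small limits.

\begin{prop}[{\cite[Section 5.1]{Ste20}}]\label{large}
The category $\MOD_A$ is a $2$-ring in the next universe. The full inclusion $\Mod_A\to\MOD_A$ preserves tensor products, internal homs and small colimits. Every object of $\MOD_A$ is a highly filtered colimit of objects of $\Mod_A$, and highly filtered colimits are computed on underlying categories.
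\end{prop}

The word \emph{module} will always refer to an object of $\Mod_A$. Given a morphism of $2$-rings $f:A\to B$, let $A\to B^\bullet$ be its Amitsur complex, so that $B^n=B^{\otimes(n+1)}$. The comparison functor $K$ has a right adjoint, and the unit of this adjunction is
\[\eta_M:M\longrightarrow\Tot(B^\bullet\otimes M).\]

\begin{defi}
We call $f$ an \emph{effective descent morphism} if $B\otimes-:\Mod_A\to\Mod_B$ is comonadic, and a \emph{descent morphism} if every $\eta_M$ is an equivalence. We call $f$ \emph{pure} if the functor $M\to B\otimes M$ is conservative for every module $M$.
\end{defi}

By the B\'enabou--Roubaud theorem \cite[4.7.5.2]{HA}, effective descent is equivalent to $\Mod_A\simeq\Tot\Mod_{B^\bullet}$. By Beck's theorem \cite[4.7.3.5]{HA}, it holds exactly when $B\otimes-$ reflects equivalences and preserves the totalization of each cosimplicial module $X^\bullet$ for which $B\otimes X^\bullet$ is split.

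\begin{rem}
If $A$ is ordinary, then so are all its modules \cite[4.8.2.15]{HA}. In that case $\Mod_A$ is a $2$-category in the usual sense and totalizations are descent objects. Descent and effective descent then mean that $B\otimes-$ is pseudoprecomonadic and pseudocomonadic, respectively, in the sense of \cite[Sections 5--7]{LN16}.
\end{rem}

Finally, a morphism $c\to\one$ of $A$ is \emph{extremal} if it factors through no proper subobject of $\one$. In an ordinary $2$-ring these are the extremal epimorphisms onto $\one$.

\section{Lax Limits}\label{lax}

We regard $\Mod_A$ and $\PR$ as enriched in categories. An enriched functor $\Mod_A\to\PR$ is \emph{locally cocontinuous} if it preserves small colimits in the hom-categories. For a module $N$ and a cosimplicial module $X^\bullet$, the functors
\begin{equation}\label{examples}
M\mapsto M\otimes N,\qquad M\mapsto[M^*,N],\qquad M\mapsto\Tot(X^\bullet\otimes M)\otimes N
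\end{equation}
are locally cocontinuous. Indeed, composition and tensor product of linear functors are cocontinuous in each variable, and colimits in a limit of modules are computed componentwise.

Let $X:\Delta\to\Mod_A$ be a diagram. Its \emph{lax limit} $\Lax X$ is the category of sections of the associated cocartesian fibration \cite{GHN}, with pointwise colimits and action. The universal lax cone consists of jointly conservative projections $\pi_i:\Lax X\to X^i$ and transformations $\lambda_u:X(u)\pi_i\Rightarrow\pi_j$ for $u:i\to j$. The cocartesian sections form the full subcategory $\Tot X$ \cite[3.3.3.2]{HTT}. An enriched functor $F$ takes lax cones to lax cones, and so it induces a comparison $\theta:F(\Lax X)\to\Lax(FX)$, natural in $X$.

The next lemma is an instance of the absoluteness of lax limits in locally cocomplete $2$-categories \cite{CDW}. We include a proof.

\begin{lem}\label{absolute}
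If $F$ is locally cocontinuous, then $\theta$ is an equivalence.
\end{lem}

\begin{proof}
Each $\pi_i$ has a left adjoint $\iota_i$, given by relative left Kan extension. The formula for this extension says that the unit and the $\lambda_u$ induce equivalences
\begin{equation}\label{kan}
\coprod_{u:i\to j}X(u)\simeq\pi_j\iota_i .
\end{equation}
Hence $\iota_i$ is $A$-linear, and $\iota_i\dashv\pi_i$ is an adjunction in $\Mod_A$. Let $\iota'_i\dashv\pi'_i$ be the corresponding adjunctions for $FX$. We have $\pi'_i\theta\simeq F\pi_i$. The mate $\iota'_i\Rightarrow\theta\circ F\iota_i$ becomes, after composition with $\pi'_j$, the image of \eqref{kan} under $F$. It is therefore invertible. By adjunction, $\theta$ induces an equivalence on $\Map((F\iota_i)b,y)$ for all $b$ and $y$.

The functors $\pi_i\circ-$ on $[\Lax X,\Lax X]$ are jointly conservative, so the images of their left adjoints $\iota_i\circ-$ generate this category under colimits. In particular, the identity is an iterated colimit of morphisms that factor through some $\iota_i$. Applying $F$, we see that the objects $(F\iota_i)b$ generate $F(\Lax X)$ under colimits. Since $\theta$ is cocontinuous, it is fully faithful. Its image contains the generators $\iota'_ib$, so it is an equivalence.
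\end{proof}

The second lemma is a variant of the principle that the unit of an idempotent monad is invertible as soon as it has a retraction. This principle is applied to descent in \cite{LN26}.

\begin{lem}\label{retraction}
Let $F:\Mod_A\to\PR$ be a functor and put $\widehat F(M)=\Tot F(B^\bullet\otimes M)$. If the canonical transformation $\eta:F\Rightarrow\widehat F$ has a retraction, then it is invertible.
\end{lem}

\begin{proof}
Write $L\dashv U$ for extension and restriction of scalars. The Amitsur complex of a $B$-module is split, so $\eta U$ is invertible. Since $\Nat(G,HL)\simeq\Nat(GU,H)$ naturally in $G$, the functor $\Nat(-,HL)$ inverts $\eta$ for every $H:\Mod_B\to\PR$. Now $\widehat F$ is a limit of functors of the form $HL$. Hence composition with $\eta$ is an equivalence $\Nat(\widehat F,\widehat F)\to\Nat(F,\widehat F)$. If $\rho\eta\simeq\id$, then $\eta\rho$ and $\id$ have the same image under this equivalence, and so $\eta\rho\simeq\id$.
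\end{proof}

\section{The Splitting Theorem}\label{splitting}

We first show that a small system of invertibility conditions has a solution whenever it has a solution among pro-objects whose index category has all small limits. The argument is modelled on the proof that well-orderings are not definable in infinitary logic \cite{LE}.

\begin{lem}\label{rank}
Let $\C$ be presentable. Let $\alpha^w:F^w\Rightarrow G^w$ be a small family of transformations between functors $\C\to\E^w$ that preserve filtered colimits, with each $\E^w$ presentable. Let $(x_j)$ be a diagram in $\C$ indexed by a large category $\J$ with small limits. Assume that
\begin{equation}\label{proiso}
\colim_{j\in\J^{\op}}\Map(G^wx_j,e)\longrightarrow\colim_{j\in\J^{\op}}\Map(F^wx_j,e)
\end{equation}
is an equivalence for all $w$ and all $e\in\E^w$. Then there is an object $z$ of $\C$ such that every $\alpha^w_z$ is invertible.
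\end{lem}

\begin{proof}
Since $\J^{\op}$ is highly filtered, we may pass to the product of the $\E^w$ and assume that there is a single $\alpha:F\Rightarrow G$. Choose a small regular cardinal $\mu$ such that $\C$ is $\mu$-compactly generated and $F$, $G$ preserve $\mu$-compact objects. Put
\[\Sq(x,y)=\Map(Fx,Fy)\times_{\Map(Fx,Gy)}\Map(Gx,Gy).\]
Call a morphism $x\to y$ \emph{filled} if its naturality square has a diagonal filler, that is, if it lies up to homotopy in the image of $\Map(Gx,Fy)\to\Sq(x,y)$. A composite is filled if one of its factors is.

\emph{(i) For each $j$ there is a morphism $k\to j$ such that $x_k\to x_j$ is filled.} Filtered colimits commute with pullbacks. Thus \eqref{proiso}, for $e=Gx_j$ and $e=Fx_j$, shows that
\[\colim_k\Map(Gx_k,Fx_j)\longrightarrow\colim_k\Sq(x_k,x_j)\]
is an equivalence. So the identity square of $x_j$ acquires a filler at some stage $k\to j$.

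\emph{(ii) If $z$ is $\mu$-compact, every filled morphism $z\to y$ factors through a filled morphism $z\to z'$ with $z'$ $\mu$-compact.} Write $y$ as a $\mu$-filtered colimit of $\mu$-compact objects under $z$. Both $\Map(Gz,F-)$ and $\Sq(z,-)$ preserve this colimit, so a filler exists at some stage.

For each small ordinal $\beta$, define $R_\beta$ recursively as the class of $\mu$-compact objects that admit, for every $\gamma<\beta$, a filled morphism to an object of $R_\gamma$. These classes decrease as $\beta$ increases.

\emph{(iii) For each $\beta$ there is $j_\beta$ such that every $\mu$-compact object with a morphism to $x_{j_\beta}$ belongs to $R_\beta$.} Suppose that $j_\gamma$ has been found for all $\gamma<\beta$. Let $j$ be their product and choose $j_\beta\to j$ by (i). If $z$ is $\mu$-compact and maps to $x_{j_\beta}$, then $z\to x_j$ is filled. By (ii), there is a filled morphism $z\to z'$ with $z'$ $\mu$-compact and mapping to $x_j$. Then $z'$ maps to each $x_{j_\gamma}$ and lies in each $R_\gamma$. Hence $z\in R_\beta$.

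By (iii), every $R_\beta$ contains the initial object. The $\mu$-compact objects form a small set up to equivalence, so $R_\beta=R_{\beta+1}$ for some $\beta$. Each object of this nonempty class has a filled morphism to another one. We obtain a sequence of filled morphisms $z_0\to z_1\to\cdots$, and we let $z$ be its colimit. In the arrow category, $\alpha_z$ is the colimit of the $\alpha_{z_n}$, and each transition morphism factors through the invertible arrow $\id_{Gz_n}$. By cofinality, $\alpha_z$ is a colimit of invertible arrows, and so it is invertible.
\end{proof}

\begin{theo}[Splitting]\label{split}
Let $A$ be a $2$-ring, $Q$ a module and $q$ an object of $Q$. Consider the functors $-\otimes q:M\to M\otimes Q$, as $M$ ranges over all modules.
\begin{enumerate}
\item[(a)] If they are all fully faithful, then there is $r\in Q^*$ with $r(q)\simeq\one$.
\item[(b)] If they are all conservative, then there are $r\in Q^*$ and an extremal morphism $r(q)\to\one$.
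\end{enumerate}
\end{theo}

\begin{proof}
\emph{The test module.} Let $\Omega\in\MOD_A$ be the category of cocontinuous functors $A\to\Spc^{\op}$, that is, the $A$-module coinduced from $\Spc^{\op}$. Its objects are the functors $\bar a=\Map(-,a)$, and $a\mapsto\bar a$ is an equivalence $A^{\op}\simeq\Omega$. By Proposition \ref{large}, the functor
\[-\otimes q:\Omega\longrightarrow\Omega\otimes Q\]
is a filtered colimit of functors $M\to M\otimes Q$ with $M$ presentable. It is therefore fully faithful in case (a) and conservative in case (b).

Choose $\ell:P\to Q$ and $W$ as in Proposition \ref{presentation}, and $p_0\in P$ with $\ell p_0\simeq q$. For $p\in P$, let $\sigma_p:A\to P^*$ be the right adjoint of evaluation at $p$. Since $P$ is dualizable, $\Omega\otimes P\simeq[P^*,\Omega]$. By coinduction this is the category of cocontinuous functors $P^*\to\Spc^{\op}$, all of which are representable. Thus
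\[\Omega\otimes P\simeq(P^*)^{\op}.\]
Under this equivalence $\bar a\otimes p$ corresponds to the functor $\varphi\mapsto\Map(\varphi(p),a)$, and hence to $\sigma_p(a)$, naturally in $a$ and $p$.

\emph{A pro-object of $P^*$.} Define a functor $H$ from $P^*\simeq(\Omega\otimes P)^{\op}$ to large spaces by
\[H(\varphi)=\Map_{\Omega\otimes Q}\big((\Omega\otimes\ell)\varphi,\ \bar\one\otimes q\big).\]
It preserves small limits. So its category of elements $\J_0$ has small limits, and $H$ is the colimit over $\J_0^{\op}$ of the functors $\Map(\varphi,-)$. The identity of $\bar\one\otimes q$ is a point of $H(\sigma_{p_0}\one)$, and so defines an object $j_0$ of $\J_0$. Let $\J$ be the slice of $\J_0$ over $j_0$. It has small limits. The projection $\J\to\J_0$ has a right adjoint, so $H$ is also the colimit over $\J^{\op}$.

Let $\C$ be the slice of $P^*$ over $\sigma_{p_0}\one$. It is the presentable category of pairs $(\varphi,\varepsilon)$ with $\varphi\in P^*$ and $\varepsilon:\varphi(p_0)\to\one$. We have a diagram $j\mapsto(\varphi_j,\varepsilon_j)$ from $\J$ to $\C$. Evaluating $H$ at $\sigma_p(a)$ gives
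\begin{equation}\label{formula}
\colim_{j\in\J^{\op}}\Map_A(\varphi_j(p),a)\simeq\Map_{\Omega\otimes Q}(\bar a\otimes\ell p,\ \bar\one\otimes q),
\end{equation}
naturally in $a$ and $p$. For $p=p_0$ and $a=\one$, each $\varepsilon_j$ represents the identity.

We now apply Lemma \ref{rank} to this diagram. For $w:p\to p'$ in $W$, let $\alpha^w$ have components $\varphi(w):\varphi(p)\to\varphi(p')$. Since $\ell w$ is invertible, \eqref{formula} shows that $\alpha^w$ satisfies the hypothesis of the lemma. In each case we add one more transformation $\alpha^0$.

\emph{Case (a).} Let $\alpha^0$ have components $\varepsilon:\varphi(p_0)\to\one$. By \eqref{formula}, the map \eqref{proiso} for $\alpha^0$ takes the form
\[\Map_\Omega(\bar a,\bar\one)=\Map_A(\one,a)\longrightarrow\Map_{\Omega\otimes Q}(\bar a\otimes q,\ \bar\one\otimes q).\]
It is natural in $a$ and sends the identity to the identity. By the Yoneda lemma it is the map induced by $-\otimes q$, which is an equivalence.

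\emph{Case (b).} Let $\alpha^0$ have components $\operatorname{im}(\varepsilon)\to\one$ in the complete lattice of subobjects of $\one$. Here $\operatorname{im}$ is the reflection of $A_{/\one}$ onto this lattice. It suffices to show that every $\varepsilon_j$ is extremal. Suppose that $\varepsilon_j\simeq mg$ with $m:t\to\one$ a monomorphism. By \eqref{formula}, $g$ represents a morphism $\bar t\otimes q\to\bar\one\otimes q$ which is a retraction of $\bar m\otimes q$. But $\bar m$ is an epimorphism of $\Omega$, and cocontinuous functors preserve epimorphisms. So $\bar m\otimes q$ is an epimorphism with a retraction, and hence is invertible. By conservativity, $m$ is invertible.

In both cases Lemma \ref{rank} gives a pair $(\varphi,\varepsilon)$ such that $\varphi$ inverts $W$, with $\varepsilon$ invertible in case (a) and extremal in case (b). Then $\varphi\simeq r\ell$ for some $r\in Q^*$, and $r(q)\simeq\varphi(p_0)$.
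\end{proof}

\section{Effective Descent}\label{effective}

The dual of the Amitsur complex is a simplicial module augmented over $A^*=A$. We write
\[D=\colim_{\Delta^{\op}}\,(B^\bullet)^*,\qquad e:D\longrightarrow A\]
for its colimit in $\Mod_A$ and the induced morphism. On $(B^n)^*$, the functor $e$ is evaluation at the unit.

\begin{theo}[Descent]\label{main}
For any morphism of $2$-rings $f:A\to B$, the following are equivalent.
\begin{enumerate}
\item $f$ is an effective descent morphism.
\item $f$ is a descent morphism.
\item The functor $\eta_M:M\to\Tot(B^\bullet\otimes M)$ is fully faithful for every module $M$.
\item The canonical morphism $A\to\Lax B^\bullet$ has a retraction in $\Mod_A$.
\item Every locally cocontinuous $F:\Mod_A\to\PR$ takes $A\to B^\bullet$ to a limit diagram.
\item $e:D\to A$ is an equivalence.
\item $\one$ lies in the essential image of $e$.
\end{enumerate}
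\end{theo}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate. Put $Q=\Lax B^\bullet$ and let $q\in Q$ be the image of $\one$. By Lemma \ref{absolute}, $Q\otimes M\simeq\Lax(B^\bullet\otimes M)$, naturally in $M$.

$(3)\Rightarrow(4)$. The functor $q\otimes-:M\to Q\otimes M$ is the composite of $\eta_M$ with the full inclusion of the totalization in the lax limit. It is thus fully faithful, and Theorem \ref{split}(a) gives $r:Q\to A$ with $r(q)\simeq\one$.

$(4)\Rightarrow(5)$. Let $r$ be a retraction. Applying Lemma \ref{absolute} to $F$, we get a transformation
\[\Tot F(B^\bullet\otimes M)\longrightarrow\Lax F(B^\bullet\otimes M)\simeq F(Q\otimes M)\xrightarrow{F(r\otimes M)}F(M),\]
natural in $M$. Its composite with $F(M)\to\Tot F(B^\bullet\otimes M)$ is $F(r\otimes M)\circ F(q\otimes M)\simeq\id$. Now apply Lemma \ref{retraction} and take $M=A$.

$(5)\Rightarrow(1)$. Taking $F=-\otimes M$ shows that $\eta_M$ is an equivalence. Hence $B\otimes-$ reflects equivalences. Let $X^\bullet$ be a cosimplicial module such that $B\otimes X^\bullet$ is split, and consider the natural morphism
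\[\gamma_M:\Tot(X^\bullet\otimes M)\otimes B\longrightarrow\Tot(X^\bullet\otimes M\otimes B).\]
If $M=B^n$ with $n\geq0$, then $X^\bullet\otimes M$ is split and $\gamma_M$ is an equivalence. By \eqref{examples}, the source and the target of $\gamma$ are locally cocontinuous in $M$. So $\gamma_A$ is the totalization of the $\gamma_{B^n}$, and is an equivalence. These are the hypotheses of Beck's theorem.

$(5)\Rightarrow(6)$. Taking $F(M)=[M^*,N]$ gives $[A,N]\simeq\Tot[(B^\bullet)^*,N]\simeq[D,N]$ for every module $N$.

$(6)\Rightarrow(7)$ is immediate.

$(7)\Rightarrow(2)$. Choose $d\in D$ with $e(d)\simeq\one$. Evaluation gives a morphism $P\otimes M\to[P^*,M]$, natural in $P$ and $M$, which is the identity for $P=A$. We obtain a natural transformation
\[\Tot(B^\bullet\otimes M)\longrightarrow\Tot[(B^\bullet)^*,M]\simeq[D,M]\xrightarrow{\ \mathrm{ev}_d\ }M.\]
Its composite with $\eta_M$ is $e(d)\otimes-\simeq\id$, naturally in $M$. Lemma \ref{retraction}, applied to the forgetful functor, completes the proof.
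\end{proof}

The opposite of the category of $2$-rings is the category of \emph{affine $2$-schemes}. Its effective descent morphisms, with respect to the codomain fibration, are the same as those for modules.

\begin{coro}\label{algebras}
The conditions of Theorem \ref{main} are equivalent to each of the following.
\begin{enumerate}
\item[(a)] $f$ is an effective descent morphism for commutative algebras.
\item[(b)] $f$ is a pullback-stable effective epimorphism of affine $2$-schemes, that is, $\eta_C$ is an equivalence for every $2$-ring $C$ under $A$.
\end{enumerate}
\end{coro}

\begin{proof}
The equivalence $\Mod_A\simeq\Tot\Mod_{B^\bullet}$ is symmetric monoidal, and passing to commutative algebras gives (a). Condition (b) is the full faithfulness contained in (a). Every module is a retract of the free commutative algebra on it, so (b) implies that $f$ is a descent morphism.
\end{proof}

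For a commutative algebra $R$ in $A$, write $A_R$ for the $2$-ring of $R$-modules in $A$.

\begin{coro}\label{trace}
The morphism $A\to A_R$ is an effective descent morphism if and only if
\[\colim_{[n]\in\Delta^{\op}}\hom(R^{\otimes(n+1)},\one)\longrightarrow\one\]
is invertible.
\end{coro}

\begin{proof}
Let $B=A_R$. Then $B^n$ and $(B^n)^*$ are both equivalent to the category of $R^{\otimes(n+1)}$-modules, and evaluation at the unit is the forgetful functor \cite[4.8.4]{HA}. Its right adjoint is $\hom(R^{\otimes(n+1)},-)$. The category $D$ is the limit of the $(B^n)^*$ along the right adjoints of the transition functors \cite[5.5.3.18]{HTT}. Hence $\id_D$ is the colimit of the comonads induced by the insertions $(B^n)^*\to D$. It follows that the displayed morphism is the counit, at $\one$, of the adjunction between $e$ and its right adjoint. It is invertible under condition (6), and its invertibility implies condition (7).
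\end{proof}

If $A$ is stable and $\one$ is compact, this recovers the known criterion that $R$ be descendable \cite{Mat,Ste25}. The corollary also shows that descent for module categories is equivalent to descent for module $2$-categories, and hence, by iteration, to descent at all higher levels. For sheaf theories, compare \cite[Section 4]{Ste25}.

\begin{coro}
A morphism of $2$-rings $A\to B$ is an effective descent morphism if and only if $\MOD_A\to\MOD_B$ is an effective descent morphism in the next universe.
\end{coro}

\begin{proof}
Apply Corollary \ref{trace} to the commutative algebra $B$ in the $2$-ring $\MOD_A$. By Proposition \ref{large}, the resulting criterion is condition (6).
\end{proof}

\section{Purity}\label{pure}

We call a $2$-ring \emph{separated} if a morphism $u$ is invertible whenever $\Map(u,x)$ is an equivalence for all truncated objects $x$. Every $2$-ring that is an $(n,1)$-category is separated, and so is the category of connective modules over a connective commutative ring spectrum. We call a $2$-ring \emph{cartesian} if its tensor product is the product. Every $\infty$-topos is a cartesian $2$-ring.

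For a morphism $\varepsilon:c\to\one$, let $\varepsilon_k:c_k\to\one$ be its $k$-th power under the pushout product. Thus $c_1=c$, and $c_{k+1}$ is the pushout of $c_k\leftarrow c_k\otimes c\to c$. In the cartesian case, the following lemma is the join construction of images \cite{Rij}.

\begin{lem}\label{join}
If $A$ is separated or cartesian and $\varepsilon$ is extremal, then $\colim_kc_k\to\one$ is invertible.
\end{lem}

\begin{proof}
Put $v=\colim_kc_k$. Suppose first that $A$ is separated. Let $\langle\varepsilon,-\rangle$ be the right adjoint of the pushout product with $\varepsilon$. Being extremal, $\varepsilon$ is left orthogonal to all monomorphisms. Since each $\hom(a,-)$ preserves monomorphisms, $\langle\varepsilon,g\rangle$ is invertible for every monomorphism $g$. Also, $\langle\varepsilon,-\rangle$ commutes with taking the diagonal of a morphism, and a morphism is $n$-truncated exactly when its diagonal is $(n-1)$-truncated. By induction, $\langle\varepsilon,-\rangle$ takes $n$-truncated morphisms to $(n-1)$-truncated ones for all $n\geq-1$. Thus $\langle\varepsilon_k,g\rangle$ is invertible if $g$ is $n$-truncated and $k\geq n+2$. Taking $g$ to be the morphism from a truncated object $x$ to the terminal object, we find that $\Map(\one,x)\simeq\Map(c_k,x)$ for all large $k$. Hence $\Map(\one,x)\simeq\Map(v,x)$, and $v\simeq\one$.

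Suppose now that $A$ is cartesian. By the definition of $c_{k+1}$, the morphism $c\times c_k\to c\times c_{k+1}$ is the projection to $c$ followed by a section of $c\times c_{k+1}\to c$. By cofinality, $c\times v\simeq c$. The objects $a$ for which $a\times v\to a$ is invertible are closed under colimits and under products with arbitrary objects. So they include all the $c_k$, and $v$ itself. Thus $v$ is a subobject of $\one$ through which $\varepsilon$ factors, and $v\simeq\one$.
\end{proof}

\begin{theo}[Purity]\label{purity}
Let $f:A\to B$ be a morphism of $2$-rings, where $A$ is separated or cartesian. The following are equivalent.
\begin{enumerate}
\item $f$ is an effective descent morphism.
\item $B\otimes-:\Mod_A\to\Mod_B$ reflects equivalences.
\item $f$ is pure.
\item There are a cocontinuous $A$-linear functor $r:B\to A$ and an extremal morphism $r(\one)\to\one$.
\end{enumerate}
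\end{theo}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is immediate, and $(3)\Rightarrow(4)$ is Theorem \ref{split}(b).

$(2)\Rightarrow(3)$. Let $w$ be a morphism of $M$ whose image in $B\otimes M$ is invertible, and let $M\to M'$ be the universal morphism of modules that inverts $w$. By adjunction, $B\otimes M\to B\otimes M'$ is the universal morphism of $B$-modules that inverts the image of $w$. It is therefore an equivalence. Hence $M\to M'$ is an equivalence and $w$ is invertible.

$(4)\Rightarrow(1)$. Put $c=r(\one)$ and let $\varepsilon:c\to\one$ be extremal. We verify condition (7) of Theorem \ref{main} by lifting the sequence $(c_k)$ along $e$.

Each finite set $S$ of positive integers is a finite ordinal, so the augmented Amitsur complex restricts to a diagram $S\mapsto B^{\otimes S}$. On the subsets of $\{1,\dots,k\}$, this diagram is the tensor product of $k$ copies of the arrow $A\to B$. Put
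\[D_k=\colim_{\emptyset\neq S\subseteq\{1,\dots,k\}}(B^{\otimes S})^*,\qquad
D'_k=\colim_{\emptyset\neq S\subseteq\{1,\dots,k\}}(B^{\otimes S}\otimes B)^*.\]
There are morphisms $B^*=D_1\to D_2\to\cdots\to D$ over $A$, and we write $e$ for all the augmentations. Separating the subsets that contain $k+1$ from the others exhibits $D_{k+1}$ as the pushout of $D_k\leftarrow D'_k\to B^*$. The natural morphisms $P^*\otimes B^*\to(P\otimes B)^*$ induce $D_k\otimes B^*\to D'_k$, and hence a commutative square
\[\xymatrix{D_k\otimes B^*\ar[r]^-{e\otimes\id}\ar[d]_-{\id\otimes e}&B^*\ar[d]\\D_k\ar[r]&D_{k+1}.}\]
Its composite with $D_{k+1}\to A$ is the tensor product of the arrows $D_k\to A$ and $B^*\to A$.

We construct $d_k\in D_k$ with $e(d_k)\simeq c_k$, starting from $d_1=r$. Evaluating the square at $d_k\otimes r$ identifies the images in $D_{k+1}$ of $c\otimes d_k\in D_k$ and $c_k\otimes r\in B^*$. Let $d_{k+1}$ be the pushout in $D_{k+1}$ of
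\[d_k\xleftarrow{\ \varepsilon\otimes d_k\ }c\otimes d_k\simeq c_k\otimes r\xrightarrow{\ \varepsilon_k\otimes r\ }r.\]
The functor $e$ takes this span to $c_k\leftarrow c_k\otimes c\to c$. So it takes $d_k\to d_{k+1}$ to $c_k\to c_{k+1}$. If $d$ is the colimit of the $d_k$ in $D$, then $e(d)\simeq\colim_kc_k\simeq\one$ by Lemma \ref{join}.
\end{proof}

\begin{rem}
If $A$ is a poset, its modules are sup-lattices, conservative morphisms are the injective ones, and condition (4) says that $r(\one)=\one$. This is the theorem of Joyal and Tierney.
\end{rem}

\begin{rem}
Theorem \ref{purity} cannot be strengthened in any of the following three ways.
\begin{enumerate}
\item[(a)] One cannot require $r(\one)\simeq\one$. Let $G$ be a nontrivial group and let $f$ be the forgetful functor from $G$-sets to sets. Its left adjoint satisfies (4). On the other hand, $f(G)$ has a point, so for any linear $r$ there is a morphism $r(\one)\to r(fG)\cong G\times r(\one)$. Thus $r(\one)$ is a free $G$-set.
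\item[(b)] One cannot replace ``conservative'' by ``faithful'' in the definition of purity. Let $A$ be the cartesian closed category of posets over $\{0<1\}$, let $u$ be the discrete poset $\{0,1\}$, and let $B=A_{/u}$. The forgetful functor $B\to A$ is linear, and the composite $M\to B\otimes M\to M$ is $u\otimes-$. This is faithful because $u\to\one$ is an epimorphism. But $A\to B$ inverts $u\to\one$.
\item[(c)] One cannot drop the hypothesis on $A$. Let $A$ be the derived category of $\ZZ$, let $R=\ZZ[1/p]\times\mathbb{F}_p$, and let $B=A_R$. In any module, $R\otimes m=0$ implies $m=0$, so $f$ is pure. Since $\ZZ[1/p]\otimes\mathbb{F}_p=0$, the $2$-ring $\Tot B^\bullet$ is a product of two nonzero $2$-rings, which $A$ is not.
\end{enumerate}
\end{rem}

\section{Applications}\label{applications}

All categories in this section are ordinary, so Theorem \ref{purity} applies.

\subsection{Toposes}

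A \emph{distribution} on a topos $f:\Y\to\X$ is an $\X$-indexed cocontinuous functor $\Y\to\X$. Bunge and Funk \cite[Chapter 2]{BF} proved that, for bounded $f$, every distribution has the form $(fg)_!\,g^*$ for some geometric morphism $g:\mathcal{Z}\to\Y$ with $fg$ locally connected.

\begin{coro}
Let $f:\Y\to\X$ be a geometric morphism of Grothendieck toposes, with $\X$ localic. Then $f^*$ is an effective descent morphism of $2$-rings if and only if some locally connected surjection onto $\X$ factors through $f$.
\end{coro}

\begin{proof}
A locally connected morphism $h$ is a surjection exactly when $h_!\one\to\one$ is an epimorphism, because $h_!h^*x\cong x\times h_!\one$. If $h=fg$ is such a surjection, then $r=h_!g^*$ satisfies condition (4) of Theorem \ref{purity}.

Conversely, let $r$ satisfy (4). By the theorem of Bunge and Funk, it is enough to show that $r$ is indexed. For $y\to f^*I$, regard $ry$ as an object over $I$ through $r(f^*I)\cong I\times r\one$. This defines cocontinuous functors on the slices, which commute with dependent sums. We must check that, for $J\to I$, the comparison
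\[r(f^*J\times_{f^*I}y)\longrightarrow J\times_I ry\]
is invertible. Both sides are cocontinuous in $J$ and in $y$. Since $\X$ is localic, we may assume that $J$ is subterminal and that $y\to f^*I$ factors through $f^*V$ for a morphism $V\to I$ with $V$ subterminal. The comparison is then the linearity isomorphism $r(f^*E\times y)\cong E\times ry$, where $E=J\times_IV$.
\end{proof}

Open surjections of locales are effective descent morphisms for sup-lattices \cite{JT}, but they need not be so for categories. Let $\Y$ be the topos of sheaves on a nontrivial atomless complete Boolean algebra, and let $r:\Y\to\Set$ be cocontinuous. An element of $r(\one)$ would select one part of every partition of $\one$, compatibly with refinement, and so would determine an atom. Hence $r(\one)$ is empty and $\Set\to\Y$ is not pure.

\subsection{Rings and group schemes}

Let $R$ be a commutative algebra in $A$. As in Corollary \ref{trace}, the objects $r(\one)$ for $r\in(A_R)^*$ are the underlying objects of $R$-modules. Any morphism from one of these to $\one$ factors through the $R$-module $\hom(R,\one)$. Thus \emph{$A\to A_R$ is an effective descent morphism if and only if $\hom(R,\one)\to\one$ is an extremal epimorphism.} For the category of modules over a commutative ring, this reads as follows.

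\begin{coro}
A homomorphism of commutative rings $k\to R$ is an effective descent morphism for locally presentable linear categories if and only if it has a $k$-linear retraction.
\end{coro}

For instance, the Zariski cover $\ZZ\to\ZZ[1/2]\times\ZZ[1/3]$ fails this test. The failure can also be seen directly. The abelian groups that receive no nonzero homomorphism from $\ZZ[1/2]$ or $\ZZ[1/3]$ form a nonzero locally presentable additive category whose extension of scalars is zero.

\begin{coro}
Let $G$ be an affine group scheme over a field $k$. The fibre functor $\mathsf{Rep}(G)\to\mathsf{Vect}_k$ is an effective descent morphism if and only if $\mathcal{O}(G)$ has a nonzero integral.
\end{coro}

\begin{proof}
By the fundamental theorem of Hopf modules, $\mathsf{Vect}_k$ is the category of $\mathcal{O}(G)$-modules in $\mathsf{Rep}(G)$, and each such module is a direct sum of copies of $\mathcal{O}(G)$. One of them maps onto $k$ exactly when there is a nonzero invariant functional on $\mathcal{O}(G)$.
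\end{proof}

\end{document}
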